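# Symmetry breaking for derivatives of even order in one-dimensional Sobolev embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been conjectured that, for even $k$, the sharp constant in the embedding $\mathring W^n_p(-1,1)\hookrightarrow \mathring W^k_q(-1,1)$ is always attained at an even function. We show that this is false. The counterexamples have $p=2$, large $k$ and $n-k$, and $q$ exponentially close to an even integer.

**Keywords:** Sharp Sobolev constants; Symmetry breaking; Exponentially small asymptotics.

**Mathematics Subject Classification:** 26D10; 46E35; 41A44.

## 1. Introduction

The study of sharp constants in one-dimensional Sobolev inequalities goes back to Steklov; its history is told in the survey [NS]. For integers $0\le k<n$ and exponents $1\le p,q\le\infty$, put

$$
S(n,k,p,q)=\sup_{0\ne u\in \mathring W^n_p(-1,1)}\frac{\|u^{(k)}\|_{L^q}}{\|u^{(n)}\|_{L^p}},\tag{1.1}
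$$

and let $S_{\rm e}(n,k,p,q)$ be the same supremum over even functions. A basic question is whether the extremals in (1.1) are even.

The known answers depend on the parity of $k$. For $n=2$, $k=1$, symmetry holds if and only if $q\le 3p$, see [DGS, BKN, N]. For $p=2$, $q=\infty$, Kalyabin [Ka] treated $k\le2$. Mukoseeva and Nazarov [MN] proved asymmetry for odd $k$ and symmetry for $k=4,6$, and Garmanova and Sheipak [GS] proved symmetry for every even $k$. The survey by Nazarov and Shcheglova [NS] states the following general conjecture (a degenerate case with $p=q=\infty$ is set aside there).

> *If $k$ is even, then the extremal in (1.1) is an even function for all admissible $n,p,q$.*

In this paper we disprove it. To our knowledge, no instance of symmetry breaking with even $k$ was known.

The mechanism is as follows. The function $u^{(k)}$ is orthogonal to all polynomials of degree less than $k$. When $k$ and $n-k$ are large, a good competitor is therefore a wave packet: a fast carrier under a slowly varying envelope. Sliding the carrier under the envelope produces a closed curve of functions of equal energy, passing through the best even one. If $q$ is an even integer, the $L^q$ norm is constant along this curve up to a super-exponentially small error. Its derivative with respect to $q$ varies by an exponentially small amount, which is much larger, because the envelope has complex zeros. Hence the even function loses on one side of the even integer.

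The special role of even exponents is classical. They are the exponents with the Hardy–Littlewood majorant property [HL, Ba], which underlies the symmetry results of Lenzmann and Sok [LS]. The idea that complex singularities of an envelope select the phase of a wave packet comes from formal asymptotics for water waves, see for instance [YA].

**Theorem 1.1.** *For every sufficiently large even integer $q_0$ there are infinitely many integers $m$, and signs $\sigma_m=\pm1$, with the following property. Let*
$$
q=q_0+\sigma_m\delta,\qquad e^{-7m}\le\delta\le e^{-6m}.
$$
*Then for all sufficiently large even $k$ and for $n=k+m$:*

*i) $S_{\rm e}(n,k,2,q)<S(n,k,2,q)$, so that no extremal in (1.1) is even;*

*ii) the same strict inequality holds for all pairs of exponents in a neighborhood of $(2,q)$.*

The proof goes through a problem on the line. Let $X_m$ be the space of real functions $v\in H^m(\mathbb R)$ whose Fourier transform vanishes on $(-m,m)$. We put

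$$
\Sigma(m,q)=\sup_{0\neq v\in X_m}\frac{\|v\|_q}{\|v^{(m)}\|_2},
$$

and denote by $\Sigma_{\rm e}(m,q)$ the supremum over even $v\in X_m$.

**Theorem 1.2.** *Let $m\ge1$, $2<q<\infty$ and $\gamma=m-\frac12+\frac1q$.*

*i) As $k\to\infty$ through even integers,*
$$
(k/m)^\gamma S(k+m,k,2,q)\to\Sigma(m,q),\qquad (k/m)^\gamma S_{\rm e}(k+m,k,2,q)\to\Sigma_{\rm e}(m,q).
$$

*ii) If $q$ is an even integer, then $\Sigma_{\rm e}(m,q)=\Sigma(m,q)$.*

Section 2 contains the proof of Theorem 1.2 and a convenient parametrization of $X_m$. In Section 3 we study the envelope in the limit $m\to\infty$. The key statement there is Theorem 3.2 on its complex zeros. In Section 4 we analyze the best even function for large $m$ and prove Theorem 1.1. Section 5 lists the questions that we leave open.

**Notation.** We write $\|\cdot\|_r$ for the norm in $L^r(\mathbb R)$, and normalize the Fourier transform by $v(x)=\int\tilde v(\xi)e^{i\xi x}d\xi$. The space $\mathcal H=L^2(\mathbb R_+;\mathbb C)$ has norm $\|\cdot\|$, and $\mathcal H_{\mathbb R}$ is its subspace of real functions. For $a,b\in\mathcal H$ we put $\operatorname{dist}(a,\pm b)=\min\{\|a-b\|,\|a+b\|\}$. If $q$ is an even integer, we write $q=2\nu$.

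## 2. Functions with a spectral gap

**Proof of Theorem 1.2.** Let $k$ be even, $n=k+m$ and $\ell=k/m$. Let $Y_k$ be the space of real $v\in H^m(\mathbb R)$ that vanish outside $(-\ell,\ell)$ and are orthogonal to all polynomials of degree less than $k$. The map $u\mapsto v=u^{(k)}(\cdot/\ell)$ is a bijection of $\mathring W^n_2(-1,1)$ onto $Y_k$, and $u$ is even if and only if $v$ is. The quotient $\|v\|_q/\|v^{(m)}\|_2$ equals $\ell^\gamma$ times the quotient in (1.1).

*Step 1: upper bounds.* Fix $\theta\in(0,1)$ and then $\sigma>0$ with $\theta\sinh\sigma<\sigma$. If $|\xi|\le\theta m$, the function $t\mapsto e^{-i\xi\ell t}$ is bounded by $e^{\theta k\sinh\sigma}$ in the ellipse with semi-axes $\cosh\sigma$, $\sinh\sigma$. By Bernstein's theorem [T, Theorem 8.2], on $[-1,1]$ it lies within $Ce^{-k(\sigma-\theta\sinh\sigma)}$ of a polynomial of degree less than $k$. Thus
$$
\sup_{|\xi|\le\theta m}|\tilde v(\xi)|\le o(1)\|v\|_2\qquad\text{as }k\to\infty,\text{ uniformly in }v\in Y_k.
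$$
Write $v=v_1+v_2$, where $\tilde v_1$ is the restriction of $\tilde v$ to $|\xi|<\theta m$. Then $\|v_1\|_2+\|v_1\|_q\le o(1)\|v\|_2$ and $\|v_2\|_2\le C\|v^{(m)}\|_2$. Hence, for large $k$,
$$
\|v\|_2\le C\|v^{(m)}\|_2\qquad\text{for all }v\in Y_k.\tag{2.1}
$$
Since $v_2(\cdot/\theta)\in X_m$, we obtain $\|v\|_q\le(\theta^{-\gamma}\Sigma(m,q)+o(1))\|v^{(m)}\|_2$. If $v$ is even, so is $v_2$, and $\Sigma$ can be replaced by $\Sigma_{\rm e}$. It remains to let $\theta\to1$.

*Step 2: lower bounds.* Take $V\in X_m$ and put $g=V^{(m)}$. Let $P_k$ be the projection of $g$ in $L^2(-\ell,\ell)$ onto the polynomials of degree less than $n$, extended by zero.

The $r$-th derivatives of the orthonormal Legendre polynomials are orthogonal for the weight $(1-t^2)^r$. For the polynomial of degree $j\ge r$, the squared norm is $(j+r)!/(j-r)!\le (j+1)^{2r}$. Therefore
$$
\int_{-\ell}^{\ell}(1-x^2/\ell^2)^r|P_k^{(r)}|^2dx\le (n/\ell)^{2r}\|g\|_2^2,\qquad r=0,1,\dots
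$$
As $n/\ell\to m$, any weak limit $P$ of $P_k$ satisfies $\|P^{(r)}\|_2\le m^r\|g\|_2$ for all $r$. So $\tilde P$ is supported in $[-m,m]$ and $P\perp g$. It follows that $\|P_k\|_2^2=\int P_kg\to0$.

The function $(g-P_k)\chi_{(-\ell,\ell)}$ is orthogonal to the polynomials of degree less than $n$. Hence it equals $v_k^{(m)}$ for some $v_k\in Y_k$, which is even if $V$ is. We have $v_k^{(m)}\to V^{(m)}$ in $L^2$, so $v_k\rightharpoonup V$ in $H^m$ by (2.1). Thus $\liminf\|v_k\|_q\ge\|V\|_q$, and i) is proved.

*Step 3.* For even $q$ we have $\int v^q=2\pi\,\tilde v^{*q}(0)$. This quantity does not decrease if $\tilde v$ is replaced by $|\tilde v|$. The new function is even, belongs to $X_m$, and has the same value of $\|v^{(m)}\|_2$. This proves ii). $\square$

We now separate the carrier from the envelope. Put
$$
\kappa_m(\eta)=(1+\eta/m)^{-m},\qquad\kappa_\infty(\eta)=e^{-\eta},
$$
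and for $a\in\mathcal H$ define
$$
F_m[a](x)=\int_0^\infty a(\eta)\kappa_m(\eta)e^{i\eta x}d\eta,\qquad v_m[a](x)=\operatorname{Re}\big(e^{imx}F_m[a](x)\big).
$$
The first definition includes $m=\infty$. The map $a\mapsto v_m[a]$ is a bijection of $\mathcal H$ onto $X_m$, and
$$
\|v_m[a]^{(m)}\|_2^2=\pi m^{2m}\|a\|^2,\qquad v_m[a]\text{ is even}\iff a\in\mathcal H_{\mathbb R}.\tag{2.2}
$$
For real $a$ we have $\overline{F_m[a](x)}=F_m[a](-x)$. Since $\kappa_m$ decreases with $m$,
$$
\|F_m[a]^{(r)}\|_2+\|F_m[a]^{(r)}\|_\infty\le C_r\|a\|\qquad\text{for }r+1\le m\le\infty.\tag{2.3}
$$
For an even integer $q$ we introduce the norms
$$
N_m(a)=c_q^{-1/q}\|v_m[a]\|_q,\qquad N_\infty(a)=\|F_\infty[a]\|_q,\qquad c_q=2^{-q}\binom q\nu .
$$

**Lemma 2.1.** *Let $q\ge4$ be a fixed even integer. In the $\mathcal C^2$ norm on bounded subsets of $\mathcal H_{\mathbb R}$ we have $N_m^q\to N_\infty^q$ and $N_{m+1}^q-N_m^q=O(m^{-2})$ as $m\to\infty$.*

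**Proof.** With $F=F_m[a]$, the binomial formula gives
$$
N_m(a)^q=\int|F|^q+\frac{2^{-q}}{c_q}\sum_{0<|j|\le\nu}\binom q{\nu+j}\int e^{2ijmx}F^{\nu+j}\overline F^{\,\nu-j}dx .
$$
Every term is the restriction to the diagonal of a $q$-linear form on $\mathcal H_{\mathbb R}$, so it suffices to estimate these forms. By (2.3) and two integrations by parts, the forms with $j\ne0$ have norm $O(m^{-2})$. For the first term we use $|\kappa_{m+1}-\kappa_m|\le m^{-2}\eta^2\kappa_m$. This shows that $\kappa_{m+1}-\kappa_m=O(m^{-2})$ and $\kappa_m\to\kappa_\infty$ in $L^2\cap L^\infty$. $\square$

The next elementary fact will be used twice.

**Lemma 2.2.** *Let $\rho\ge0$, $\|\rho\|_1\le C_0$, and put*
$$
f(x)=\int\frac{\rho(y)\,dy}{1+|x-y|},\qquad M(R)=\sup_{|x|\ge R}f(x).
$$
*If $\int_{|y|\ge R}\rho\le M(R)/4$ for all $R\ge R_0\ge1$, then $f(x)\le C/(1+|x|)$, where $C$ depends only on $C_0$ and $R_0$.*

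**Proof.** We have $M\le C_0$, and $M(2R)\le C_0/R+M(R)/4$ for $R\ge R_0$. Thus $2R\,M(2R)\le 2C_0+\frac12R\,M(R)$, and iteration shows that $RM(R)$ is bounded. $\square$

## 3. The limit envelope and its zeros

In this section $q$ is a large even integer, and constants do not depend on $q$. On the closed unit ball $\mathcal B$ of $\mathcal H_{\mathbb R}$ we consider the even functional
$$
\Psi_\infty(a)=N_\infty(a)-\tfrac12\|a\|^2 .
$$
Let $\mathbf e(\eta)=e^{-\eta}$, so that $\|\mathbf e\|^2=\frac12$ and $F_\infty[\mathbf e](x)=(2-ix)^{-1}$.

By (2.3) we can fix $r_0\in(0,\frac14)$ and $c_1\in(0,1)$ with the following property. For every $a$ in the ball $\mathcal D=\{a\in\mathcal H_{\mathbb R}:\|a-\mathbf e\|\le r_0\}$, the function $F=F_\infty[a]$ satisfies $F(0)\ge\frac14$ and
$$
e^{-x^2}\le\frac{|F(x)|}{F(0)}\le e^{-c_1x^2}\ \text{ for }|x|\le1,\qquad \frac{|F(x)|}{F(0)}\le1-c_1\ \text{ for }|x|\ge1.\tag{3.1}
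$$
Here we used that $|F|$ is even and that $F$ is $\mathcal C^2$-close to $(2-ix)^{-1}$. In particular, $\int|F|^q$ is comparable to $F(0)^qq^{-1/2}$.

**Lemma 3.1.** *i) The Hessian of $N_\infty$ has norm at most $C/q$ on $\mathcal D$.*

*ii) For every $r>0$ there is $\delta_r>0$ such that, for all large $q$,*
$$
\Psi_\infty(a)\le\Psi_\infty(\mathbf e)-\delta_r\qquad\text{if }a\in\mathcal B,\ \operatorname{dist}(a,\pm\mathbf e)\ge r .
$$

**Proof.** Let $a\in\mathcal D$ and $h\in\mathcal H_{\mathbb R}$, $\|h\|=1$. Put $F=F_\infty[a]$, $\phi=F_\infty[h]/F$ and $d\mu=|F|^qdx/\int|F|^q$. Differentiating twice, we get
$$
N_\infty''(a)[h,h]=N_\infty(a)\Big((q-1)\operatorname{Var}_\mu(\operatorname{Re}\phi)+\int(\operatorname{Im}\phi)^2d\mu\Big).
$$
Since $\phi(-x)=\overline{\phi(x)}$, for $|x|\le 1$ we have $|\operatorname{Re}\phi(x)-\phi(0)|\le Cx^2$ and $|\operatorname{Im}\phi(x)|\le C|x|$. We bound the variance by $\int(\operatorname{Re}\phi-\phi(0))^2d\mu$. By (3.1), the interval $|x|\le1$ contributes $O(1/q)$. By (3.1) and (2.3), its complement contributes $O(q^{3/2}(1-c_1)^{q-2})$. This proves i).

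As $q\to\infty$ we have $\Psi_\infty(\mathbf e)\to\frac14$. Hölder's and Young's inequalities give $N_\infty(a)\le\|F_\infty[a]\|_\infty+C/q$ on $\mathcal B$. So for ii) it suffices to show that any sequence $a_j\in\mathcal B$ with
$$
\liminf_{j\to\infty}\big(\|F_\infty[a_j]\|_\infty-\tfrac12\|a_j\|^2\big)\ge\tfrac14
$$
satisfies $\operatorname{dist}(a_j,\pm\mathbf e)\to0$. For real $a$, the Cauchy–Schwarz inequality gives
$$
|F_\infty[a](x)|^2\le\|a\|^2\max_\theta\int_0^\infty e^{-2\eta}\cos^2(\eta x+\theta)\,d\eta=\frac{\|a\|^2}4\Big(1+\frac1{\sqrt{1+x^2}}\Big).
$$
Hence $\|a_j\|^2\to\frac12$, and $|F_\infty[a_j](x_j)|\to\frac12$ for some points $x_j\to0$. By (2.3), $|(a_j,\mathbf e)|=|F_\infty[a_j](0)|\to\frac12$, and the claim follows. $\square$

For large $q$ the functional $\Psi_\infty$ is thus uniformly concave on $\mathcal D$. It has exactly two maximum points $\pm a_*$ in $\mathcal B$. The point $a_*$ is interior to $\mathcal D$, and $a_*\to\mathbf e$ as $q\to\infty$. We call
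$$
w=F_\infty[a_*]
$$
the limit envelope. As $q\to\infty$ it converges to $(2-iz)^{-1}$, uniformly in the strip $|\operatorname{Im}z|\le\frac12$. We now show that for finite $q$ the pole at $-2i$ is replaced by a cluster of zeros.

**Theorem 3.2.** *For every sufficiently large even $q$ there is $\beta\in(2,2.1)$ such that $w$ is holomorphic in a neighborhood of the half-plane $\operatorname{Im}z\ge-\beta$, and:*

*i) $zw(z)$ tends to a nonzero limit as $z\to\infty$ in this half-plane;*

*ii) the zeros of $w$ in this half-plane are simple and form a nonempty finite subset of $\{|z+2i|<0.1,\ \operatorname{Im}z>-\beta\}$.*

**Proof.** *Step 1: an integral equation.* Put $\lambda=N_\infty(a_*)^{1-q}$ and $g(y)=w(y)^\nu w(-y)^{\nu-1}$. On the real line, $g=|w|^{q-2}w$. The equation $a_*=\nabla N_\infty(a_*)$ reads
$$
a_*(\eta)=\lambda e^{-\eta}\int g(y)e^{-i\eta y}dy .
$$
Therefore
$$
w(z)=i\lambda\int_{\mathbb R}\frac{g(y)\,dy}{z+2i-y},\qquad\operatorname{Im}z>-2.\tag{3.2}
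$$
We apply Lemma 2.2 with $\rho=\lambda|w|^{q-1}$. By (3.2), $|w(z)|\le Cf(\operatorname{Re}z)$ for $|\operatorname{Im}z|\le1$. By (3.1) we have $\lambda\le C\sqrt q\,w(0)^{1-q}$ and $\|\rho\|_1\le C$. For $R\ge1$,
$$
\int_{|y|\ge R}\rho\le\lambda\|w\|_2^2\sup_{|y|\ge R}|w|^{q-3}\le C\sqrt q\,(1-c_1)^{q-4}M(R).
$$
So, uniformly for large $q$,
$$
|w(z)|\le\frac C{1+|z|}\qquad\text{for }|\operatorname{Im}z|\le1.\tag{3.3}
$$

*Step 2: the Gaussian limit.* Fix $L>0$, and let $\Gamma$ be the line $\operatorname{Im}t=-L-1$. Moving the contour in (3.2), we continue $w$ by the formula
$$
w(z)=i\lambda\,w(0)^{q-1}I_q\big(\sqrt q\,(z+2i)\big),\qquad I_q(\zeta)=\int_\Gamma\frac{h_q(t)\,dt}{\zeta-t},\quad\operatorname{Im}\zeta>-L-1,\tag{3.4}
$$
where $h_q(t)=w(0)^{1-q}g(t/\sqrt q)$.

The even function $\Pi(y)=w(y)w(-y)/w(0)^2$ converges to $(1+y^2/4)^{-1}$, uniformly for $|\operatorname{Im}y|\le\frac12$. Hence $\log\Pi(y)=-(\frac14+o(1))y^2+O(|y|^4)$ near the origin. Since
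$$
h_q(t)=\Pi(y)^{\nu-1}\frac{w(y)}{w(0)},\qquad y=t/\sqrt q,
$$
we get $h_q(t)\to e^{-t^2/8}$ pointwise on $\Gamma$.

Let $t\in\Gamma$. If $y$ lies in a small fixed disc around $0$, the expansion of $\log\Pi$ gives $|h_q(t)|\le Ce^{-c|t|^2}$. Outside that disc we have $|\Pi(y)|\le1-c$ for large $q$. There (3.3) gives $|h_q(t)|\le C(1-c)^\nu(1+|y|)^{-4}$. In both cases
$$
|h_q(t)|\le C(1+|t|)^{-4}\qquad\text{on }\Gamma,
$$
with $C$ depending on $L$ but not on $q$. Consequently $\int_\Gamma h_q\to\sqrt{8\pi}$, and
$$
I_q(\zeta)\to I(\zeta)=\int_\Gamma\frac{e^{-t^2/8}\,dt}{\zeta-t}
$$
locally uniformly in $\operatorname{Im}\zeta>-L-1$. For $\operatorname{Im}\zeta\ge-L$ and $t\in\Gamma$ we have $|\zeta|\le(1+|t|)|\zeta-t|$. Thus
$$
\Big|\zeta I_q(\zeta)-\int_\Gamma h_q\Big|=\Big|\int_\Gamma\frac{t\,h_q(t)}{\zeta-t}dt\Big|\le\frac C{|\zeta|},\qquad\operatorname{Im}\zeta\ge-L.\tag{3.5}
$$

*Step 3: the zeros.* The function $I$ does not depend on $L$, so it is entire. Integration by parts gives
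$$
4I'(\zeta)=\sqrt{8\pi}-\zeta I(\zeta).
$$
Hence $I$ has order at most $2$, and all its zeros are simple. It has at least one zero. Otherwise it would be the exponential of a polynomial, whereas $\zeta I(\zeta)\to\sqrt{8\pi}$ along the real axis.

Choose $L$ so that $I$ has a zero with $\operatorname{Im}\zeta>-L$ and no zero with $\operatorname{Im}\zeta=-L$. By (3.5), the zeros of $I_q$ in $\operatorname{Im}\zeta\ge-L$ lie in a disc that does not depend on $q$. By Hurwitz's theorem, for large $q$ there is at least one such zero, all of them are simple, and none lies on the line $\operatorname{Im}\zeta=-L$. In view of (3.4) and (3.5), the theorem holds with $\beta=2+L/\sqrt q$. $\square$

## 4. The best even function; proof of the main result

We now fix an even integer $q\ge8$ so large that Theorem 3.2 applies, that the Hessian of $N_\infty$ has norm at most $\frac14$ on $\mathcal D$, and that ii) in Lemma 3.1 holds with $r=r_0/2$. From here on $m$ is large. Constants may depend on $q$, but not on $m$.

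**Lemma 4.1.** *There is a critical point $a_m\in\mathcal D$ of $\Psi_m=N_m-\frac12\|\cdot\|^2$ on $\mathcal H_{\mathbb R}$ such that:*

*i) $N_m(a)\le N_m(a_m)-c\operatorname{dist}(a,\pm a_m)^2$ for all $a\in\mathcal H_{\mathbb R}$ with $\|a\|=\|a_m\|$;*

*ii) $a_m\to a_*$ and $\|a_{m+1}-a_m\|\le Cm^{-2}$.*

**Proof.** The norm $N_\infty$ is bounded away from zero on $\mathcal D$. By Lemma 2.1, $N_m\to N_\infty$ uniformly on $\mathcal B$ and in $\mathcal C^2(\mathcal D)$, and $N_{m+1}-N_m=O(m^{-2})$ in $\mathcal C^2(\mathcal D)$. Hence $\Psi_m''\le-\frac12$ on $\mathcal D$. Moreover, $\Psi_m(a)\le\Psi_m(\mathbf e)-c$ if $a\in\mathcal B$ and $\operatorname{dist}(a,\pm\mathbf e)\ge r_0/2$.

So $\Psi_m$ attains its maximum on $\mathcal B$ at an interior point $a_m$ of $\mathcal D$, and $\Psi_m(a)\le\Psi_m(a_m)-\frac14\|a-a_m\|^2$ on $\mathcal D$. These facts give i). Uniform concavity also gives $\|a_m-a_{m'}\|\le2\sup_{\mathcal D}\|\nabla N_m-\nabla N_{m'}\|$. This holds also for $m'=\infty$, with $a_*$ in place of $a_{m'}$, and ii) follows. $\square$

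We put
$$
v=v_m[a_m],\qquad b_m=\kappa_ma_m,\qquad G(\xi)=\int v^{q-1}e^{-i\xi x}dx=2\pi\,\tilde v^{*(q-1)}(\xi).
$$
Thus $\tilde v(\xi)=\frac12b_m(|\xi|-m)$ for $|\xi|\ge m$. The equation $a_m=\nabla N_m(a_m)$ becomes
$$
b_m(\eta)=\lambda_m\,\kappa_m(\eta)^2\,G(m+\eta),\qquad \lambda_m=c_q^{-1}N_m(a_m)^{1-q}\le C.\tag{4.1}
$$
Let $d(\xi)$ be the distance from $\xi$ to the set of odd multiples of $m$. The next lemma shows that the spectrum of $v$ concentrates near this set faster than any exponential.

**Lemma 4.2.** *For every $A>0$ there is $C_A$ such that:*

*i) $\displaystyle\sup_\xi|\tilde v(\xi)|e^{Ad(\xi)}+\int|\tilde v|e^{Ad}\,d\xi\le C_A$;*

*ii) $|b_m^{(r)}(\eta)|\le C_Ae^{-A\eta}$ for $0\le\eta\le m$ and $r=0,1,2$;*

*iii) $|b_m((j-1)m+\eta)|\le C_A\,j^{-2m}e^{-A|\eta|}$ for $|\eta|\le m$ and odd $j\ge3$.*

**Proof.** By (4.1), $|\tilde v|\le C\,\omega\,|G|$, where $\omega(\xi)=(m/|\xi|)^{2m}$ for $|\xi|\ge m$ and $\omega=0$ elsewhere. For $m\le|\xi|\le2m$ we have $\omega\le4^{-d}$. For $|\xi|\ge2m$ we have $\omega\le4^{-m}(2m/\xi)^{2m}$ and $d\le m$. Hence $\omega e^d$ is bounded in $L^1\cap L^\infty$, uniformly in $m$.

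Denote by $p_A$ the left-hand side in i). Since $G$ is bounded, $p_0\le C$. As $q-1$ is odd, $d(\xi_1+\dots+\xi_{q-1})\le\sum_i d(\xi_i)$. Therefore
$$
|G|\le2\pi\,p_A^{\,q-1}e^{-Ad},\qquad p_{A+1}\le Cp_A^{\,q-1}.
$$
By induction we obtain i), together with
$$
|G|\le C_Ae^{-Ad}\qquad\text{for every }A.\tag{4.2}
$$
For odd $j\ge3$ and $|\eta|\le m$ we have $\omega(jm+\eta)\le j^{-2m}e^{|\eta|}$. So iii) follows from (4.1) and (4.2).

To prove ii), put $F=F_m[a_m]$. By (4.1), $F$ is the convolution of $\lambda_me^{-imy}v(y)^{q-1}$ with the kernel $\int_0^\infty\kappa_m^2e^{i\eta x}d\eta$. This kernel is bounded by $C/(1+|x|)$, because $\kappa_m^2$ is monotone. We apply Lemma 2.2 with $\rho=|F|^{q-1}$. We have $|F|\le Cf$, and
$$
\int_{|y|\ge R}\rho\le CM(R)\sup_{|y|\ge R}|F|^{q-4}.
$$
Since $F\to w$ uniformly as $m\to\infty$, and $w$ vanishes at infinity, the hypothesis of that lemma holds with $R_0$ independent of $m$. Thus $|v(x)|\le C/(1+|x|)$, and the fourth derivative of $G$ is bounded.

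Interpolation on unit intervals now extends (4.2) to $G'$ and $G''$. Then ii) follows from (4.1). $\square$

We split $v$ into harmonics. Extend $b_m$ by zero to negative arguments, and for odd $j\ge1$ put
$$
W_j(z)=\int_{-m}^mb_m((j-1)m+\eta)\,e^{i\eta z}d\eta,\qquad\text{so that}\qquad v=\sum_j\operatorname{Re}\big(e^{ijmx}W_j(x)\big).
$$
We write $w_m=W_1$. Since $b_m$ is real, $\overline{W_j(x)}=W_j(-x)$. By iii) in Lemma 4.2,
$$
\|W_j\|_2+\sup_{|\operatorname{Im}z|\le3}|W_j(z)|\le Cj^{-2m},\qquad j\ge3.\tag{4.3}
$$

**Lemma 4.3.** *The function $w$ is entire. Uniformly in the strip $|\operatorname{Im}z|\le3$,*
$$
(1+|z|)|w_m(z)|\le C,\qquad(1+|z|)|w_m(z)-w(z)|\to0,\qquad w_{m+1}(z)-w_m(z)=O(m^{-3/2}).
$$

**Proof.** We know that $b_m\to\kappa_\infty a_*$ in $L^2$. By ii) in Lemma 4.2, the convergence holds in $\mathcal C^1_{\rm loc}[0,\infty)$, and the limit and its derivative decay faster than any exponential. So $w$ is entire. The first two claims follow by dominated convergence from the definition of $w_m$ and the identity
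$$
-iz\,w_m(z)=b_m(0)-b_m(m)e^{imz}+\int_0^mb_m'(\eta)e^{i\eta z}d\eta .
$$
Next, $\|b_{m+1}-b_m\|\le Cm^{-2}$ by Lemma 4.1 and the proof of Lemma 2.1. Splitting the integrals at $T=\frac1{10}\log m$, we get
$$
|w_{m+1}(z)-w_m(z)|\le Cm^{-2}e^{3T}+C_Ae^{-(A-3)T}.
$$
Taking $A=20$ gives the last claim. $\square$

Let $-z_1,\dots,-z_s$ be the zeros of $w$ described in Theorem 3.2. Thus $s\ge1$, $|z_j-2i|<0.1$ and $\operatorname{Im}z_j<\beta$. By Theorem 3.2 and Lemma 4.3, for large $m$ the zeros of $w_m$ in the strip $|\operatorname{Im}z|\le\beta$ are exactly $s$ simple zeros $-z_j(m)$, and
$$
z_j(m)\to z_j,\qquad z_j(m+1)-z_j(m)=O(m^{-3/2}).\tag{4.4}
$$
Outside any fixed neighborhood of the points $-z_j$ in that strip, we also have
$$
c\le(1+|z|)|w_m(z)|\le C,\qquad |w_m'(z)/w_m(z)|\le C.\tag{4.5}
$$

We can now slide the carrier. For $\varphi\in\mathbb R$ define $a^\varphi\in\mathcal H$ by
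$$
a^\varphi(\eta)=e^{ij\varphi}a_m(\eta)\qquad\text{if }(j-2)m\le\eta<jm,\ j\text{ odd}.
$$
Then $a^0=a_m$, $\|a^\varphi\|=\|a_m\|$, and
$$
v^\varphi:=v_m[a^\varphi]=\sum_j\operatorname{Re}\big(e^{ij(mx+\varphi)}W_j(x)\big).
$$
We put $\Lambda(t)=t^q\log|t|$ and, for $a\in\mathcal H$,
$$
J(a)=\int v_m[a]^q\,dx,\qquad E(a)=\int\Lambda(v_m[a])\,dx .
$$

**Lemma 4.4.** *i) For every $A$ we have $|J(a^\varphi)-J(a_m)|\le C_Ae^{-Am}$, uniformly in $\varphi$.*

*ii) For infinitely many $m$ there is $\varphi$ such that $|E(a^\varphi)-E(a_m)|\ge e^{-5m}$.*

**Proof.** Let $j(\xi)$ be the odd integer nearest to $\xi/m$. The Fourier transform of $v^\varphi$ is $e^{ij(\xi)\varphi}\tilde v(\xi)$. Hence $J(a^\varphi)$ is $2\pi$ times the integral of
$$
e^{i\varphi\sum_l j(\xi_l)}\prod_{l=1}^q\tilde v(\xi_l)
$$
over the hyperplane $\sum_l\xi_l=0$. On this hyperplane, $\sum_l j(\xi_l)\ne0$ implies $\sum_l d(\xi_l)\ge m$. So i) follows from i) in Lemma 4.2.

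To prove ii) we study the Fourier coefficient
$$
\widehat E=\frac1{2\pi}\int_0^{2\pi}E(a^\varphi)e^{-2i\varphi}d\varphi .
$$
Since $|\widehat E|\le\max_\varphi|E(a^\varphi)-E(a_m)|$, it suffices to show that $|\widehat E|\ge e^{-5m}$ for infinitely many $m$. We shall use the inequalities $2\beta<4.2<4\log3$.

*Step 1: the higher harmonics are negligible.* Put $u^\varphi=\operatorname{Re}(e^{i(mx+\varphi)}w_m)$. The function $\Lambda''$ is bounded on bounded sets, and $\|\Lambda'(u^\varphi)\|_2\le C$. By Taylor's formula and (4.3),
$$
E(a^\varphi)=\int\Lambda(u^\varphi)\,dx+\sum_{j=3,5,7}\int\Lambda'(u^\varphi)\operatorname{Re}\big(e^{ij(mx+\varphi)}W_j\big)dx+O(3^{-4m}).\tag{4.6}
$$
The error term covers both the quadratic remainder and the harmonics with $j\ge9$.

For $\zeta\in\mathbb C\setminus\{0\}$ and odd $l$, homogeneity gives
$$
\frac1{2\pi}\int_0^{2\pi}\Lambda\big(\operatorname{Re}(e^{i\theta}\zeta)\big)e^{-2i\theta}d\theta=\zeta^{\nu+1}\bar\zeta^{\,\nu-1}\big(\alpha\log|\zeta|^2+\alpha'\big),
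$$
$$
\frac1{2\pi}\int_0^{2\pi}\Lambda'\big(\operatorname{Re}(e^{i\theta}\zeta)\big)e^{-il\theta}d\theta=\zeta^{\frac{q-1+l}2}\bar\zeta^{\,\frac{q-1-l}2}\big(\alpha_l\log|\zeta|^2+\alpha_l'\big).
$$
All exponents here are integers, the coefficients depend only on $q$ and $l$, and $\alpha=2^{-q-1}\binom q{\nu+1}>0$.

Write $\mathcal L(z)=\log\big(w_m(z)w_m(-z)\big)$, taking the branch that is real on $\mathbb R$. The contribution of the sum in (4.6) to $\widehat E$ consists of the six integrals
$$
\frac12\int e^{2imx}\,W_j(\pm x)\,w_m(x)^{\frac{q-1+l}2}w_m(-x)^{\frac{q-1-l}2}\big(\alpha_l\mathcal L(x)+\alpha_l'\big)dx,\qquad l=2\mp j .
$$
The function $w_m$ has no zeros in $|\operatorname{Im}z|\le\frac32$, so we can move the contour to $\operatorname{Im}z=\frac32$. By (4.3) and (4.5), these integrals are $O(3^{-2m}e^{-3m})=O(e^{-2\beta m})$.

The first term in (4.6) contributes $\int Q_m(\alpha\mathcal L+\alpha')\,dx$, where
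$$
Q_m(z)=e^{2imz}\,w_m(z)^{\nu+1}w_m(-z)^{\nu-1}.
$$
The function $Q_m$ is entire. Moving the contour to $\operatorname{Im}z=\beta$ gives $\int Q_m=O(e^{-2\beta m})$. We have shown that
$$
\widehat E=\alpha\,\mathcal I_m+O(e^{-2\beta m}),\qquad\mathcal I_m=\int_{\mathbb R}Q_m\,\mathcal L\,dx.\tag{4.7}
$$

*Step 2: the contribution of the zeros.* In the strip $0\le\operatorname{Im}z\le\beta$, the only singularities of $\mathcal L$ are logarithmic branch points at the $z_j(m)$. Cut the strip vertically upward from each of them. Each cut contributes a jump $2\pi i$, and the jumps add if cuts overlap.

We move the contour to $\operatorname{Im}z=\beta$. By (4.5), $\mathcal L(z)=O(\log(2+|z|))$ on this line, and therefore
$$
\mathcal I_m=2\pi i\sum_{j=1}^s\int_{z_j(m)}^{\operatorname{Re}z_j(m)+i\beta}Q_m(z)\,dz+O(e^{-2\beta m}).
$$
Along the $j$-th cut,
$$
Q_m(z_j(m)+it)=e^{2imz_j(m)}e^{-2mt}\,t^{\nu-1}\big(\gamma_j+o(1)+O(t)\big),
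$$
where $\gamma_j=w(z_j)^{\nu+1}\big(-iw'(-z_j)\big)^{\nu-1}$. By Theorem 3.2, $\gamma_j\ne0$. Integrating in $t$, we obtain
$$
m^\nu\mathcal I_m=\sum_{j=1}^s\big(\gamma_j'+o(1)\big)e^{2imz_j(m)}+O(m^\nu e^{-2\beta m}),\qquad\gamma_j'=-2\pi\,2^{-\nu}(\nu-1)!\,\gamma_j\ne0.\tag{4.8}
$$

*Step 3: the terms cannot cancel for all $m$.* Put $y_j=\gamma_j'e^{2imz_j(m)}$. By (4.4), for each fixed $l$,
$$
(m+l)z_j(m+l)=mz_j(m)+lz_j+o(1).
$$
So (4.8) gives
$$
(m+l)^\nu\mathcal I_{m+l}=\sum_{j=1}^s\big(e^{2ilz_j}+o(1)\big)y_j+O(m^\nu e^{-2\beta m}),\qquad l=0,\dots,s-1.
$$
The points $z_j$ are distinct and lie in a disc of radius $0.1$, so the numbers $e^{2iz_j}$ are distinct. Hence the Vandermonde matrix $(e^{2ilz_j})_{l,j}$ is invertible.

Choose $\beta'$ with $\max_j\operatorname{Im}z_j<\beta'<\beta$. Then $\max_j|y_j|\ge e^{-2\beta'm}$ for large $m$, and consequently
$$
\max_{0\le l<s}|\mathcal I_{m+l}|\ge c\,m^{-\nu}e^{-2\beta'm}.
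$$
By (4.7), among any $s$ consecutive large integers there is one, call it $m$, for which $|\widehat E|\ge e^{-2\beta m}\ge e^{-5m}$. $\square$

**Proof of Theorem 1.1.** Let $q_0=q$ be the even integer fixed in this section, and let $m$, $\varphi$ be as in ii) of Lemma 4.4. Let $\sigma_m$ be the sign of $E(a^\varphi)-E(a_m)$. Put $\varepsilon=\sigma_m\delta$, where $e^{-7m}\le\delta\le e^{-6m}$.

By (2.3), the functions $v_m[a]$ with $a\in\mathcal H$, $\|a\|\le1$ are bounded in $L^2\cap L^\infty$. Hence $E$ is Lipschitz on this ball, and
$$
\int|v_m[a]|^{q_0+\varepsilon}dx=J(a)+\varepsilon E(a)+O(\varepsilon^2),\tag{4.9}
$$
both uniformly in $m$. Notice also that $J$ and $E$ are even functionals.

Let $a\in\mathcal H_{\mathbb R}$ with $\|a\|=\|a_m\|$, and put $t=\operatorname{dist}(a,\pm a_m)$. Since $J=c_qN_m^q$, Lemma 4.1 gives $J(a)\le J(a_m)-ct^2$. Thus, by (4.9),
$$
\int|v_m[a]|^{q_0+\varepsilon}dx\le J(a_m)+\varepsilon E(a_m)-ct^2+C\delta t+C\delta^2\le J(a_m)+\varepsilon E(a_m)+C\delta^2 .
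$$
On the other hand, (4.9) and Lemma 4.4 with $A=13$ give
$$
\int|v_m[a^\varphi]|^{q_0+\varepsilon}dx\ge J(a_m)+\varepsilon E(a_m)+\delta e^{-5m}-C\delta^2-Ce^{-13m}.
$$
For large $m$ and $\delta$ in the given range, $\delta e^{-5m}$ exceeds the sum of all the error terms. Since $\|a^\varphi\|=\|a_m\|$, we conclude from (2.2) that
$$
\Sigma_{\rm e}(m,q_0+\varepsilon)<\Sigma(m,q_0+\varepsilon).
$$
Claim i) now follows from Theorem 1.2.

For ii), fix $n$ and $k$ as in i), and write $q=q_0+\varepsilon$. Near $(2,q)$ the constant $S$ is lower semicontinuous in the exponents, because it is a supremum over $u\in\mathcal C_c^\infty(-1,1)$ of continuous functions of them.

The constant $S_{\rm e}$ is upper semicontinuous at $(2,q)$. Indeed, let $(p_i,q_i)\to(2,q)$, and let $u_i\in\mathring W^n_{p_i}$ be even with $\|u_i^{(n)}\|_{L^{p_i}}=1$. A subsequence converges in $\mathcal C^{n-1}[-1,1]$, and weakly in $W^n_p$ for every $p\in(1,2)$. The limit $u$ is even, belongs to $\mathring W^n_2$, and satisfies $\|u^{(n)}\|_{L^2}\le1$. Moreover, $\|u_i^{(k)}\|_{L^{q_i}}\to\|u^{(k)}\|_{L^q}\le S_{\rm e}(n,k,2,q)$.

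Hence the strict inequality in i) persists in a neighborhood of $(2,q)$. $\square$

## 5. Remarks and open questions

**5.1. Size of the parameters.** The parameters are chosen successively: first $q_0$, then $m$, and finally $k$. We have not tracked the constants, so the proof gives no numerical example. We do not know the smallest even $k$ for which symmetry breaking occurs.

**5.2. Even exponents.** If $p=2$ and $q>2$ is an even integer, Theorem 1.2 shows that $S_{\rm e}/S\to1$ as $k\to\infty$ through even integers, with $n-k$ fixed. Whether $S_{\rm e}=S$ for every even $k$ in this case is not decided here.

**5.3. Odd orders.** For odd $k$, it is conjectured in [NS] that symmetry holds up to a threshold value of $q$ and fails beyond it. Our results make no claim about that statement.
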